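\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\frc}{\mathfrak{c}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frq}{\mathfrak{q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short solution of Landweber's unique factorization problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $R$ be a polynomial ring in any set of variables over a regular unique factorization domain. Jones and Paran recently showed that $R[[t]]$ has unique factorization, answering a question of Landweber from 1974. We give a short proof of their theorem. To a quotient of two power series we attach a descending chain of ideals of $R$, formed by the constant terms of its denominators modulo powers of $t$. Localizing at a single prime shows that this chain settles at a principal ideal, and the theorem follows by a passage to the limit.
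\end{abstract}

\section{Introduction}\label{sec:intro}

When does unique factorization pass from a ring $R$ to the power series ring $R[[t]]$? Krull \cite{Krull38} doubted that it always does, and Samuel \cite{Samuel61} found a unique factorization domain (UFD) for which it fails. On the positive side, Samuel \cite{Samuel61} and Buchsbaum \cite{Buchsbaum61} showed that it does pass when $R$ is a regular UFD.\footnote{Regular rings are Noetherian throughout this paper.} This settles the matter for polynomial rings in finitely many variables over such a ring.

In 1974 Landweber \cite{Landweber74} asked about infinitely many variables, and proved a graded analogue. His question stayed open until 2026, when Jones and Paran \cite[Theorem 7.3]{JP} established the following result.

\begin{letterthm}[Theorem \ref{thm:polynomial}]\label{thm:A}
If $A$ is a regular UFD and $(x_i)_{i\in I}$ is an arbitrary family of indeterminates, then $A[x_i\mid i\in I][[t]]$ is a UFD.
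\end{letterthm}

Their proof rests on a finite irreducibility theorem: over a Krull domain, an irreducible power series is already irreducible modulo some $t^n$. This extends a result of Bayart \cite{Bayart81} for UFDs containing $\mathbb Q$. They obtain it from quantitative primality estimates over discrete valuation rings, a gluing argument over the height-one primes, and K\"onig's lemma. They then retract onto finitely many variables and apply the Samuel--Buchsbaum theorem.

Here we prove Theorem \ref{thm:A} without any of these steps. In particular, the finite irreducibility theorem is neither used nor reproved. Instead we establish a local criterion. Call a ring $R$ \emph{coherent} if every linear map $R^r\to R^s$, with $r,s$ finite, has a finitely generated kernel.

\begin{letterthm}[Theorem \ref{thm:criterion}]\label{thm:B}
Let $R$ be a coherent UFD. Suppose that each proper finitely generated ideal of $R$ lies in a prime $P$ such that $R_P$ is a regular local ring. Then $R[[t]]$ is a UFD.
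\end{letterthm}

The polynomial ring in Theorem \ref{thm:A} meets these hypotheses because a finite set of polynomials involves only finitely many variables.

The idea behind Theorem \ref{thm:B} is to write a fraction $g/f$ in lowest terms, rather than to factor $f$. Let $\frc_n\subseteq R$ consist of the constant terms of the series $a$ for which $f$ divides $ag$ modulo $t^n$. If the descending chain $(\frc_n)$ settles at a principal ideal, then $g/f$ has a least denominator (\S\ref{sec:principal}). Over a regular local ring the chain does settle in this way (\S\ref{sec:local}). Unlike the ideal of exact denominators, each $\frc_n$ is defined by finitely many linear equations, so it visibly commutes with localization. This lets us pass from the local case to Theorem \ref{thm:B} in \S\ref{sec:criterion}. Theorem \ref{thm:A} is deduced in \S\ref{sec:landweber}.

Several ingredients have precedents. Working modulo $t^n$, where only finitely many variables are visible, is also the starting point of \cite{JP}. Generating an ideal of $R[[t]]$ from its constant terms is a classical device \cite[\S1-5]{Kaplansky}. Lemmas \ref{lem:principal} and \ref{lem:local} are instances of the familiar Mittag-Leffler and Artin--Rees arguments. For Noetherian $R$, local criteria for factoriality of $R[[t]]$, sharper than Theorem \ref{thm:B}, are due to Danilov \cite{Danilov70} and Lipman \cite{Lipman79}. The Noetherian property in Lemma \ref{lem:polynomial} is a case of a theorem of Gilmer and Heinzer \cite{GH79}; we include a proof. Finally, Paran and Vo \cite[Corollary 3.3]{PV} compare greatest common divisors in $R[[t]]$ and in $R_{(p)}[[t]]$, for a prime element $p$, assuming that $R[[t]]$ is already known to be a UFD. What we add is the use of the chain $(\frc_n)$ to reduce the non-Noetherian problem to regular local rings.

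\section{Preliminaries}\label{sec:prelim}

All rings are commutative, and $a_0$ denotes the constant term of a power series $a$. Besides Gauss's theorem on polynomial rings over a UFD, we rely on four textbook facts.
\begin{itemize}
\item If $B$ is regular, then so are $B[x]$ and $B[[t]]$ \cite[Theorems 3.3 and 19.5]{Matsumura}.
\item A regular local ring is a UFD (Auslander--Buchsbaum) \cite[Theorem 20.3]{Matsumura}.
\item A Noetherian local ring whose maximal ideal has $h$ generators has dimension at most $h$ (Krull) \cite[Theorem 13.5]{Matsumura}.
\item A ring whose prime ideals are all finitely generated is Noetherian (Cohen) \cite[Theorem 3.4]{Matsumura}.
\end{itemize}

Through the end of \S\ref{sec:local}, $R$ is a domain with fraction field $K$, and
$$\varphi=g/f\in K[[t]],\qquad\text{where } f,g\in R[[t]]\text{ and } f_0\neq0.$$

\begin{definition}
The ideal of \emph{denominators} of $\varphi$ is
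$$D=\{a\in R[[t]]\mid a\varphi\in R[[t]]\}.$$
For $n\geq0$, the ideal of \emph{denominators modulo $t^n$} is
$$D_n=\{a\in R[[t]]\mid \text{the first $n$ coefficients of $a\varphi$ lie in $R$}\}.$$
We write $\frc_n=\frc_n(R)$ for the ideal $\{a_0\mid a\in D_n\}$ of $R$.
\end{definition}

These ideals depend only on $R$ and $\varphi$, not on the choice of $f$ and $g$. Directly from the definition,
$$t^n\in D_n,\qquad D_{n+1}\subseteq D_n,\qquad f\in D=\bigcap_nD_n,\qquad f_0\in\frc_{n+1}\subseteq\frc_n,$$
and for $a\in R[[t]]$,
\begin{equation}\label{eq:shift}
ta\in D_{n+1}\iff a\in D_n.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $n\geq1$.
\begin{enumerate}
\item A series $a\in R[[t]]$ lies in $D_n$ if and only if $ag\in(f,t^n)$.
\item If $R$ is coherent, then $\frc_n$ is finitely generated.
\item $\frc_n(R_P)=\frc_n(R)R_P$ for every prime ideal $P$ of $R$.
\end{enumerate}
\end{lemma}

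\begin{proof}
(1) We have $a\in D_n$ exactly when $a\varphi-c\in t^nK[[t]]$ for some $c\in R[[t]]$. As $f$ is a unit of $K[[t]]$, this says that $ag-cf\in t^nK[[t]]\cap R[[t]]=t^nR[[t]]$.

(2) The congruence $ag\equiv cf\pmod{t^n}$ is a system of $n$ homogeneous linear equations over $R$ in the first $n$ coefficients of $a$ and of $c$. Its solution module is finitely generated, and by (1) it maps onto $\frc_n$ under projection to $a_0$.

(3) The inclusion $\supseteq$ is clear. Conversely, let $a\in R_P[[t]]$ be a denominator modulo $t^n$ over $R_P$. Truncating, we may assume that $a$ is a polynomial. Choose $s\in R\setminus P$ that multiplies the coefficients of $a$, and the first $n$ coefficients of $a\varphi$, into $R$. Then $sa\in D_n$, so $sa_0\in\frc_n(R)$.
\end{proof}

\section{A principality lemma}\label{sec:principal}

We first show that the ideals $\frc_n$ can detect a least denominator.

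\begin{lemma}\label{lem:principal}
Suppose that there are $d\in R$ and $N\geq1$ with $\frc_n=dR$ for all $n\geq N$. Then $D$ is a principal ideal.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:lift}
D_{N+k}\subseteq D_{N+k+1}+t^{k+1}R[[t]]\qquad\text{for all }k\geq0.
\end{equation}
Let $a\in D_{N+k}$. Since $\frc_{N+k}=\frc_{N+k+1}$, we can write $a=b+tc$ with $b\in D_{N+k+1}$ and $c\in R[[t]]$. This proves the claim for $k=0$. For $k>0$, note that $tc\in D_{N+k}$, so $c\in D_{N+k-1}$ by \eqref{eq:shift}. By induction $c\in D_{N+k}+t^kR[[t]]$. Hence $tc\in D_{N+k+1}+t^{k+1}R[[t]]$ by \eqref{eq:shift} again, and the claim follows.

Start with $a^{(0)}\in D_N$ having constant term $d$, and use \eqref{eq:lift} to choose successively $a^{(k+1)}\in D_{N+k+1}$ with $a^{(k+1)}\equiv a^{(k)}\pmod{t^{k+1}}$. The $t$-adic limit $a$ has constant term $d$, and for every $k$ it lies in $D_{N+k}+t^{k+1}R[[t]]\subseteq D_{k+1}$. Thus $a\in D$.

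Now let $b\in D$. Then $b_0\in\frc_N=dR$, so $b=r_0a+tb'$ with $r_0\in R$, and $b'\in D$ by \eqref{eq:shift}. Applying the same step to $b'$ and continuing, we get $b=(r_0+r_1t+\cdots)a$. Therefore $D=(a)$.
\end{proof}

\section{Denominators over regular local rings}\label{sec:local}

\begin{lemma}\label{lem:local}
If $R$ is a regular local ring, then $\frc_n$ is principal for all large $n$.
\end{lemma}

\begin{proof}
The ring $R[[t]]$ is regular local, hence a Noetherian UFD. After cancelling a common factor, which preserves $\varphi$ and the condition $f_0\ne0$, we may assume that $f$ and $g$ are coprime. The ideals $\{e\in R[[t]]\mid t^ne\in(f,g)\}$ increase with $n$. So there is an $N$ such that $t^{N+1}e\in(f,g)$ implies $t^Ne\in(f,g)$.

Let $a\in D_{N+1}$. By Lemma \ref{lem:basic}(1), $ag=cf+t^{N+1}e$ for some $c,e\in R[[t]]$. By the choice of $N$, we have $t^Ne=a'g+c'f$ for some $a',c'\in R[[t]]$. Then
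$$(a-ta')g=(c+tc')f.$$
Thus $f$ divides $a-ta'$, and so $f_0$ divides $a_0$. It follows that $f_0R\subseteq\frc_n\subseteq\frc_{N+1}\subseteq f_0R$ for all $n>N$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:criterion}

When Lemma \ref{lem:local} is applied to a localization $R_P$, the meaning of ``large'' depends on $P$. No uniform bound will be needed: the ideals decrease, so a prime that contains one of them contains all the later ones.

\begin{theorem}\label{thm:criterion}
Let $R$ be a coherent UFD. Suppose that each proper finitely generated ideal of $R$ lies in a prime $P$ such that $R_P$ is a regular local ring. Then $R[[t]]$ is a UFD.
\end{theorem}

\begin{proof}
Let $f,g\in R[[t]]$ with $f_0\neq0$. We first show that the ideal $D$ of denominators of $g/f$ is principal.

Let $d_n$ be a greatest common divisor of all the elements of $\frc_n$. Then $d_n\mid d_{n+1}\mid f_0$, so there is an $N\geq1$ such that $d_n$ is associate to $d=d_N$ for all $n\geq N$. The ideals
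$$\fra_n=d^{-1}\frc_n\subseteq R\qquad(n\geq N)$$
form a descending chain, and none of them is contained in $pR$ for a prime element $p$. They are nonzero, and finitely generated by Lemma \ref{lem:basic}(2).

Suppose that $\fra_n\neq R$ for some $n\geq N$, and choose a prime $P\supseteq\fra_n$ with $R_P$ regular. By Lemmas \ref{lem:local} and \ref{lem:basic}(3), there is an $m\geq n$ for which $\frc_mR_P$ is principal. Hence $\fra_mR_P=cR_P$ for some nonzero $c\in R$. Since $\fra_m\subseteq\fra_n\subseteq P$, we have $c\in P$, so some prime factor $p$ of $c$ lies in $P$. But then
$$\fra_m\subseteq pR_P\cap R=pR,$$
a contradiction. Thus $\frc_n=dR$ for all $n\geq N$, and $D$ is principal by Lemma \ref{lem:principal}.

Now let $f\in R[[t]]$ be irreducible; we show that it is prime. If $f_0=0$, then $f$ is associate to the prime $t$. Otherwise, suppose that $f\mid gh$. The ideal $D=(a)$ of denominators of $g/f$ contains both $f$ and $h$. As $f$ is irreducible, either $a$ is a unit, and then $f\mid g$, or $a$ is associate to $f$, and then $f\mid h$.

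Finally, assign to a nonzero series with lowest term $rt^k$ the sum of $k$ and the number of prime factors of $r$, counted with multiplicity. This quantity is additive on products and vanishes only on units. So every nonzero non-unit of $R[[t]]$ is a product of irreducibles, hence of primes.
\end{proof}

\section{Landweber's problem over regular UFDs}\label{sec:landweber}

It remains to check the hypotheses of Theorem \ref{thm:criterion} for polynomial rings.

\begin{lemma}\label{lem:polynomial}
Let $A$ be a regular domain and $R=A[x_i\mid i\in I]$. Then $R$ is coherent, and each proper finitely generated ideal of $R$ lies in a prime $P$ such that $R_P$ is a regular local ring.
\end{lemma}

\begin{proof}
For finite $J\subseteq I$, the ring $S_J=A[x_j\mid j\in J]$ is regular, and $R$ is a polynomial ring over it. In particular $R$ is free over $S_J$, and each prime $\frq$ of $S_J$ extends to a prime $\frq R$ with $\frq R\cap S_J=\frq$.

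A finite matrix over $R$ has its entries in some $S_J$. Its kernel over $S_J$ is finitely generated and, by freeness, generates its kernel over $R$. So $R$ is coherent.

Given a proper finitely generated ideal of $R$, choose $S_J$ containing its generators. They lie in a prime $\frq$ of $S_J$, so the ideal lies in $P=\frq R$. Let $h$ be the height of $\frq$. The maximal ideal of $(S_J)_\frq$ has $h$ generators. The same elements generate the maximal ideal of $R_P$, and that of the localization of $S_L$ at $P\cap S_L=\frq S_L$ for every finite $L\supseteq J$. By Krull's theorem, $P\cap S_L$ has height at most $h$. A finite strict chain of primes inside $P$ stays strict when contracted to a large enough $S_L$, so $P$ has height at most $h$. Extending a chain of primes from $S_J$ shows that its height is exactly $h$.

Let $Q\subseteq P$ be prime. The finitely generated primes $(Q\cap S_L)R$ form a directed family with union $Q$. Since $P$ has finite height, this family has a maximal member, which must be $Q$. By Cohen's theorem, $R_P$ is Noetherian. It has dimension $h$ and its maximal ideal has $h$ generators, so it is regular.
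\end{proof}

\noindent\textbf{Remark:} If $A$ is a field, the regularity of $R_P$ is immediate: $R_P$ is a localization of the polynomial ring in the finitely many variables $x_j$, $j\in J$, over the field $A(x_i\mid i\notin J)$.

\begin{theorem}\label{thm:polynomial}
If $A$ is a regular UFD and $(x_i)_{i\in I}$ is an arbitrary family of indeterminates, then $A[x_i\mid i\in I][[t]]$ is a UFD.
\end{theorem}

\begin{proof}
Each element of $R=A[x_i\mid i\in I]$ lies in one of the UFDs $S_J$, and prime elements of $S_J$ remain prime in $R$. Hence $R$ is a UFD. By Lemma \ref{lem:polynomial}, Theorem \ref{thm:criterion} applies to it.
\end{proof}

Landweber's question is the case of countably infinite $I$. The case $I=\emptyset$ is the Samuel--Buchsbaum theorem, which the argument recovers from the factoriality of regular local rings.

\end{document}
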